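\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\zn}{\mathbb Z/n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cCH}{\mathcal{CH}}
\newcommand{\Cb}{\overline C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\pa}{\par\smallskip\noindent}

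\begin{document}

\title{\Large Rigidity for $\cK$- and $\cH$-cohomology by Weil reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
By a theorem of Suslin \cite{Su}, the $n$-torsion $A[n]$ and the quotient $A/n$ of a $K$-group $A$ of an algebraically closed field do not change when one passes to a larger algebraically closed field. Jannsen \cite{Ja} extended this to nine functors on varieties and to two more kinds of field extensions. We give a short proof of his theorem, with Weil reciprocity in place of homotopy invariance. It treats singular varieties in the same way as smooth ones.

\medskip\noindent
A variety is a separated scheme of finite type over a field. The functors are the following.

\pa (1) \'Etale cohomology $H^i(Y_{\text{\'et}},\zn(j))$, with $n$ invertible in the ground field.
\pa (2) Algebraic $K$-theory $K_m(Y)$. We use perfect complexes \cite{TT}, which gives Quillen's groups for smooth or quasi-projective $Y$.
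\pa (3) Gillet's Chow homology $CH_{r,s}(Y)$ \cite{Gi}.
\pa (4) Bloch's higher Chow groups $CH^r(Y,s)$ \cite{Bl1}. If $Y$ is not equidimensional, they are to be indexed by dimension.
\pa (5)--(7) The Zariski cohomology groups $H^i(Y,\cK_m)$, $H^i(Y,\cCH^r(s))$ and $H^i(Y,\cH^q(\zn(j)))$ of the sheaves associated to (2), (4) and (1), respectively.
\pa (8) The terms $E^2_{p,q}(Y,\zn)$ of the niveau spectral sequence belonging to (1).
\pa (9) The homology of Kato's complexes $C^{r,s}_n(Y)$ \cite{Ka}.

\medskip\noindent
The field extensions $k\subset K$ are the following.

\pa (i) Both fields are algebraically closed, and $n$ is arbitrary.
\pa (ii) $K=\mathbb R$, the subfield $k$ is algebraically closed in $K$, and $n$ is arbitrary.
\pa (iii) $K$ is complete for a discrete valuation, $k$ is dense and algebraically closed in $K$, and $n$ is invertible in $k$.

\begin{theo}\label{main}
Let $V$ be one of the functors (1)--(9), let $k\subset K$ be as in (i), (ii) or (iii), and let $X$ be a variety over $k$. If the characteristic of $k$ divides $n$ and $V$ is (2), (5) or (6), assume that $X$ is smooth. Then the maps
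$$
V(X)[n]\longrightarrow V(X_K)[n]\qquad\text{and}\qquad V(X)/n\longrightarrow V(X_K)/n
$$
are isomorphisms.
\end{theo}

\begin{rem}
(a) This is \cite[Theorem 0.3]{Ja}. The smoothness proviso, which can only arise in case (i), is absent there. Without it the statement is false for each of the three functors, see Section 5.

\pa (b) The arguments of \cite{Ja} for $K$-theory and for sheaf cohomology apply to smooth $X$ (loc.\ cit., Proposition 2.2 and Theorem 3.2). We know of no earlier proof of (5)--(7) for singular $X$.

\pa (c) Section 1 is Suslin's argument, which Lecomte \cite{Lec} applied to (3) in case (i), combined with Jannsen's use of density. See also \cite{RO} for rigidity of pseudo pretheories. The idea that a modulus in the sense of Rosenlicht and Serre can replace homotopy invariance is that of reciprocity sheaves \cite{KSY}. Its consequences for torsion are studied in \cite{BCKS}.

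\pa (d) The known proofs for sheaf cohomology first establish transfers and homotopy invariance. In \cite{Ja} this takes Gersten resolutions, their universal exactness, and an extension of the Bloch--Ogus formalism. One can use Voevodsky's theory \cite[Lectures 21--24]{MVW} instead. Here all this is replaced by two elementary lemmas, \ref{MV} and \ref{acyclic}. Gersten resolutions appear only when the characteristic divides $n$.

\pa (e) The use of relative Picard groups in Mayer--Vietoris arguments on curves is due to Voevodsky (see \cite[Lectures 11, 22]{MVW}), and Lemma \ref{acyclic} is a simple case of the principle of Brown and Gersten \cite{BG}. What we add is to admit boundaries which contain whole fibres of the relative curve. Such fibres are known to obstruct Voevodsky's theory over a base of positive dimension \cite{DKO}.
\end{rem}

\noindent
We first define functors with reciprocity and show that they are rigid (Section 1). Then we produce such functors from localization sequences (Section 2) and by passing to Zariski cohomology (Section 3). The theorem is deduced in Section 4.

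\section{Functors with reciprocity}

A \emph{curve} $C$ will be smooth, affine and geometrically connected over a perfect field $L$. We write $\Cb$ for its smooth projective model and $S=\Cb\setminus C$ for the reduced boundary.

\begin{defi}\label{rec}
Let $V$ assign abelian groups to the perfect extension fields of $k$ and to the curves over them, contravariantly for flat morphisms. We say that $V$ \emph{has reciprocity} if the following holds.

\pa (a) If a field is a filtered union of perfect subfields, or of coordinate rings of curves over one subfield, then $V$ takes this union to the direct limit.

\pa (b) For each curve $C$ over $L$ there is a bilinear pairing $\langle\ ,\ \rangle:\Div(C)\times V(C)\to V(L)$. For $c\in C(L)$, the map $\langle c,-\rangle$ is left inverse to $V(L)\to V(C)$. For a perfect extension $K/L$, an element $\alpha\in V(C)$ with image $\alpha_K\in V(C_K)$, and a dominant point $\xi:\Spec K\to C$, one has
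$$
\langle c,\alpha_K\rangle=\langle c,\alpha\rangle_K\qquad\text{and}\qquad\langle \xi,\alpha_K\rangle=\xi^*\alpha .
$$

\pa (c) Each $\alpha\in V(C)$ has a \emph{modulus}, that is, an integer $N\ge1$ such that $\langle\dv f,\alpha\rangle=0$ for all $f\in L(C)^\times$ with $f\equiv1 \bmod NS$.

\pa We call $V$ \emph{tame} if one can always take $N=1$.
\end{defi}

These properties pass from $V$ to $V[n]$ and to $V/n$.

\begin{theo}\label{rigid}
Let $k\subset K$ be perfect fields with $k$ algebraically closed in $K$, and let $V$ have reciprocity and be killed by $n$. Assume one of the following.

\pa (A) $K$ is algebraically closed, and $n$ is invertible in $k$ or $V$ is tame.
\pa (B) $K$ is $\mathbb R$ or is henselian for a non-trivial valuation, $k$ is dense in $K$, and $n$ is invertible in $k$.

\pa Then $V(k)\to V(K)$ is bijective.
\end{theo}

\begin{proof}
Consider the intermediate fields which are algebraically closed in $K$ and of finite transcendence degree over $k$. They are perfect, $K$ is their filtered union, and each is reached from $k$ by steps $L\subset L'$ of transcendence degree one. By \ref{rec}(a) it suffices to show, for such a step, that $V(L)\to V(L')$ is injective and that both groups have the same image in $V(K)$.

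The field $L'$ is the filtered union of the coordinate rings of curves $C$ over $L$, each of which comes with a dominant point $\xi\in C(K)$. Let $\alpha\in V(C)$, and let $N$ be a modulus for $\alpha_K$, with $N=1$ if $V$ is tame. Let $J$ be the generalized Jacobian of $\Cb_K$ with modulus $NS$ \cite[Ch.~V]{Se}. This is a smooth connected commutative group, which is semiabelian for $N=1$. The group $J(K)$ consists of the divisors of degree zero on $C_K$ modulo those in \ref{rec}(c), and $c\mapsto c-\xi$ is a morphism $C_K\to J$. We claim that
$$
c-\xi\in nJ(K)\quad\text{for some }c\in C(L).
$$
In case (A), $J(K)$ is $n$-divisible and $L$ is algebraically closed, so this is clear. In case (B), \'etale morphisms are open on $K$-points, by the implicit function theorem (see \cite[\S3.1]{GGM}). So $nJ(K)$ is open, and the $c\in C(K)$ with $c-\xi\in nJ(K)$ form a neighbourhood of $\xi$. Choose $t:C\to\mathbb A^1_L$ which is \'etale at $\xi$. Since $L$ is dense, this neighbourhood contains a point $c$ with $t(c)\in L$. Then $c$ is algebraic over $L$, hence lies in $C(L)$.

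Now $\xi^*\alpha=\langle\xi,\alpha_K\rangle=\langle c,\alpha_K\rangle=\langle c,\alpha\rangle_K$ comes from $V(L)$. Moreover $V(L)\to V(C)$ has the left inverse $\langle c,-\rangle$. Passing to the limit over $C$ gives both assertions.
\end{proof}

\section{Examples of functors with reciprocity}

We consider four graded theories $H$ on varieties over extension fields of $k$:

\pa (I) \'etale cohomology with coefficients $\zn(*)$, for $n$ invertible in $k$;
\pa (II) non-connective algebraic $K$-theory;
\pa (III) higher Chow groups;
\pa (IV) the homology $A_*(-,M)$ of the Gersten complex of a cycle module $M$ \cite{Ro}.

\medskip\noindent
Each has groups $H_W(Y)$ with support in a closed sub\emph{scheme} $W\subset Y$, where $H_Y(Y)=H(Y)$. For a closed sub\emph{set} $Z$ put $H_{[Z]}(Y)=\varinjlim H_W(Y)$, the limit being over all $W$ with support $Z$. We only use the following standard formalism.

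\begin{prop}\label{formal}
The theories (I)--(IV) have these properties, in which all maps commute with restriction to open subschemes.

\pa (a) $H$ is contravariant for flat morphisms (of constant relative dimension) and field extensions, and commutes with filtered limits along such affine maps. For a purely inseparable extension $L'/L$ of degree $p$ there is a norm $H(Y_{L'})\to H(Y)$ whose two compositions with the pull-back are multiplication by $p$.

\pa (b) $H_W(Y)$ is covariant in $W$, is additive for disjoint unions, and depends only on a neighbourhood of $W$. There is a bilinear product $\cO(W)^\times\times H_W(Y)\to H_W(Y)$, written $\{u\}\beta$, which satisfies the projection formula for inclusions $W\subset W'$.

\pa (c) There is a complex $H(Y)\to H(Y\setminus Z)\xrightarrow{\partial_Z}H_{[Z]}(Y)\to H(Y)$, functorial in $Z$. For $f\in\cO(Y)^\times$ one has $\partial_Z(\{f\}\alpha)=-\{f\}\partial_Z\alpha$.

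\pa (d) For a variety $U$ and a curve $C$ over $L$, the projection $\pi:U\times\Cb\to U$ has a push-forward $\pi_*:H(U\times\Cb)\to H(U)$. We apply it to classes with support by forgetting the support.

\pa (e) For $O\subset U\times C$ open and $c\in C(L)$, put $O_c=O\cap(U\times c)$, viewed as an open subset of $U$. There is a pull-back $c^*:H(O)\to H(O_c)$. It commutes with extensions of $L$, and $c^*g^*=(g|_{O_c})^*$ if $g$ and $g|_{O_c}$ are flat. If $O_c=U$ and $t$ is a uniformizer at $c$, then $c^*\alpha=\pi_*\partial_{U\times c}(\{t\}\alpha)$.
\end{prop}

We index so that pull-backs, and the operations $\pi_*(\{u\}\partial\alpha)$, preserve degrees.

\begin{proof}
In (a) the norm is the finite push-forward. One composition is the degree, and the other is computed by base change from $L'\otimes_LL'=L'[\epsilon]/(\epsilon^p)$.

(I) Take cohomology with supports, which is a module over $H^*(W)$, and let $\{u\}$ be the Kummer class. The map $\pi_*$ is the trace \cite[XVIII]{SGA4}. The last formula in (e) holds because $\partial\{t\}$ is the cycle class of $U\times c$.

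(II) Let $H_W(Y)$ be the $K$-theory of the (dg) category of those objects of $D^b(\mathrm{Coh}\,W)$ whose direct image on $Y$ is perfect. Perfect complexes on $W$ act on this category, which gives the product. The bounded derived category of the coherent sheaves supported in $Z$ is the category of objects of $D^b(\mathrm{Coh}\,Y)$ with cohomology supported in $Z$ \cite[1.15]{Ke}. Finitely many such sheaves are modules over a single $W$. So the direct limit of our categories is the category of perfect complexes supported in $Z$, and $H_{[Z]}(Y)=K_*(Y\text{ on }Z)$. For the localization sequence, limits and push-forward see \cite[7.4, 7.2, 3.16]{TT}. The formulas in (c) and (e) follow from the $K_*(Y)$-linearity of that sequence and from $\partial\{t\}=[\cO_{U\times c}]$.

(III), (IV) Put $H_W(Y)=H(W)$, and let $\pi_*$ be the proper push-forward. The last formula in (e) is the definition of the Gysin map of a principal divisor. For (IV) see \cite[\S\S3--5, 11]{Ro}. For (III) see \cite{Bl1}, and \cite{Bl2,Lev} for localization. Here $\{u\}$ acts on cubical cycles by adjoining $u$ as a new first coordinate, so it commutes with flat pull-back and proper push-forward already on cycles.
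\end{proof}

Let $Z\subset U\times\Cb$ be closed and $\alpha\in H(U\times\Cb\setminus Z)$. For a closed point $c\in\Cb$ with uniformizer $t$, such that $U\times c$ does not meet $Z$, put
$$
\langle c,\alpha\rangle=\pi_*\partial_{U\times c}(\{t\}\alpha)\in H(U),
$$
and extend linearly to divisors. If $v$ is a unit near $U\times c$, then $\partial_{U\times c}(\{v\}\alpha)=-\{v\}\partial_{U\times c}\alpha=0$ by \ref{formal}(c). So the choice of $t$ does not matter.

\begin{lem}[Weil reciprocity]\label{weil}
Let $e\in\cO(U)^\times$, and let $g\in L(C)^\times$ be such that $U\times|\dv g|$ does not meet $Z$. Then
$\langle\dv g,\alpha\rangle=\pi_*(\{eg\}\partial_Z\alpha)$.
\end{lem}

\begin{proof}
The class $\{eg\}\alpha$ lives on the complement of $Z\amalg(U\times|\dv g|)$. By \ref{formal}(c), $\pi_*$ kills its boundary. The component along $U\times c$ contributes $\mathrm{ord}_c(g)\langle c,\alpha\rangle$, and the component along $Z$ contributes $-\pi_*(\{eg\}\partial_Z\alpha)$.
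\end{proof}

\begin{prop}\label{presheaf}
Let $F$ be a graded piece of $H$, and let $X$ be a variety over $k$. Then $T\mapsto F(X\times_kT)$ has reciprocity. It is tame for (III) and (IV), and for (II) if $X$ is smooth.
\end{prop}

\begin{proof}
Take the pairing above with $U=X_L$ and $Z=U\times S$. Then \ref{rec}(a), (b) follow from \ref{formal}(a), (e). The boundary $\partial_Z\alpha$ comes from a class with support in some $U\times NS$. If $f\equiv1\bmod NS$, then $\{f\}$ kills this class, so $N$ is a modulus by Lemma \ref{weil}. For (III) and (IV), $H_W$ depends only on $W_{\rm red}$, so $N=1$ will do. The same holds for (II) if $X$ is smooth, by d\'evissage, because then $H_W(U\times\Cb)$ is the $K$-theory of coherent sheaves on $W$.
\end{proof}

\section{Associated Zariski sheaves}

Let $F$ be a graded piece of $H$, and let $\cF$ denote the associated Zariski sheaves.

\begin{theo}\label{sheaf}
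For every variety $X$ over $k$ and every $i$, the functor $T\mapsto H^i(X\times_kT,\cF)$ has reciprocity.
\end{theo}

The idea is that Lemma \ref{weil} lets a relative Picard group act on the sections over \emph{every} open subset of $X\times C$. These groups satisfy Mayer--Vietoris, and this suffices to make them act on cohomology.

Fix a curve $C$ over $L$, write $X$ for $X_L$, and let $\pi:Y=X\times\Cb\to X$ be the projection. Let $\cW$ be the set of closed subschemes of $Y$ which contain $X\times S$. For $W\in\cW$ and $U\subset X$ open, consider the group of pairs
$$
(D,u),\qquad D\in\Div(\Cb)\text{ with }(U\times|D|)\cap W=\emptyset,\qquad u\in\cO(W\cap\pi^{-1}U)^\times ,
$$
modulo those of the form $(\dv g,\,eg|_W)$, with $g\in L(C)^\times$ and $e\in\cO(U)^\times$. Let $P(W)$ be the associated sheaf on $X$. It is contravariant in $W$.

Let $\Sigma(W)$ be the closed set of points $x\in X$ with $\pi^{-1}(x)\subset W$. Away from it $W$ is finite over $X$. Near a point of $\Sigma(W)$ only $D=0$ is allowed. Near any other point, $D$ just has to avoid finitely many points of $\Cb$, which is possible in every divisor class. So there is an exact sequence
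\begin{equation}\label{ext}
0\longrightarrow\pi_*\cO_W^\times/\cO_X^\times\longrightarrow P(W)\longrightarrow\Pic(\Cb)_{X\setminus\Sigma(W)}\longrightarrow0 ,
\end{equation}
whose last term is a constant sheaf extended by zero. Note that $\cO_X^\times\to\pi_*\cO_W^\times$ is injective, because $W\supset X\times S$. Note also that $P(Y)=0$.

\begin{lem}\label{MV}
For $W,W'\in\cW$, with scheme-theoretic union and intersection, the sequence
$$
0\longrightarrow P(W\cup W')\longrightarrow P(W)\oplus P(W')\longrightarrow P(W\cap W')
$$
is exact. Let $Q(W,W')$ be the cokernel of the last map. Then $Q(W_1,W_1')\to Q(W,W')$ is zero for suitable $W_1\supset W$ and $W_1'\supset W'$ with the same supports as $W$ and $W'$.
\end{lem}

\begin{proof}
The fibres of $\pi$ are irreducible, so $\Sigma$ commutes with unions as well as with intersections. Hence the last terms in \eqref{ext} form a short exact sequence, and so do the copies of $\cO_X^\times$. We may therefore replace $P(W)$ by $\pi_*\cO_W^\times$. Then exactness is just the gluing of functions along $T=W\cap W'$.

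Put $B=\pi_*\cO_T$. The cokernel of $\pi_*\cO_W\to B$ is coherent and vanishes where $W$ is finite over $X$. So it is killed by an ideal $\fa\subset\cO_X$ with zero set $\Sigma(W)$. Choose $\fa'$ likewise for $W'$, and put $\fb=\fa+\fa'$. By the Artin--Rees lemma for proper maps \cite[3.3.2]{EGA3}, there is an $M\geq1$ with $\pi_*(\fb^M\cO_T)\subset\fb B$. Let $W_1$ be the union of $W$ and the subscheme defined by $\fa^M\cO_Y$, and define $W_1'$ likewise.

Let $u$ be a germ at $x\in X$ of a unit on $W_1\cap W_1'$. We must write $u|_T$ as a product of units which come from $W$ and $W'$. If $x\notin\Sigma(W)$, then $(\pi_*\cO_W)_x\to B_x$ is a surjection of semilocal rings, so every unit lifts. The case $x\notin\Sigma(W')$ is symmetric.

Let $x$ lie in both sets. The scheme $W_1\cap W_1'$ contains $\Spec(\cO_X/\fb^M)\times\Cb$, on which every function comes from the base. After dividing by a unit of $\cO_{X,x}$ we may assume that $u=1$ there. Then $u|_T-1\in\fb B_x$, so that
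$$
u|_T=1+a+a'=(1+a)\Big(1+\frac{a'}{1+a}\Big),\qquad a\in\fa B_x,\quad a'\in\fa'B_x .
$$
Here $1+a$ is invertible, because it equals $1$ on the fibre over $x$ and $\pi$ is proper. By the choice of $\fa$ and $\fa'$, the two factors lift to $W$ and $W'$, respectively. The lifts equal $1$ on the fibre, so they are units too.
\end{proof}

\begin{lem}\label{acyclic}
Let $\cG$ be an abelian presheaf on a noetherian space, with $\cG(\emptyset)=0$, such that
$$
0\to\cG(O\cup O')\to\cG(O)\oplus\cG(O')\to\cG(O\cap O')\to0
$$
is exact for all open sets $O,O'$. Then $\cG$ is a sheaf without higher cohomology.
\end{lem}

\begin{proof}
All open sets are quasi-compact, so $\cG$ is a sheaf. Embed it in a flasque sheaf $\cG'$. If a section of $\cG'/\cG$ lifts to $\cG'$ over $O$ and over $O'$, the surjectivity above lets us adjust the two lifts so that they glue. Hence $\cG'\to\cG'/\cG$ is surjective on sections over every open set. So $\cG'/\cG$ is flasque, and the resolution $\cG'\to\cG'/\cG$ of $\cG$ shows that there is no higher cohomology.
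\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaf}]
Property \ref{rec}(a) follows from \ref{formal}(a), because Zariski cohomology commutes with these limits \cite[VI 8.7]{SGA4}.

Choose an injective resolution $\cF_X\to\cI^\bullet$ on $X$. For $O\subset X\times C$ open, let $\cW(O)$ be the directed set of all $W\in\cW$ with support $Y\setminus O$, and put
$$
\cG^q(O)=\varinjlim_{W\in\cW(O)}\Hom(P(W),\cI^q).
$$
For $W\in\cW(O)$ and $W'\in\cW(O')$, the schemes $W\cap W'$ are cofinal in $\cW(O\cup O')$. The schemes $W\cup W'$ are cofinal in $\cW(O\cap O')$, by the Artin--Rees lemma. Apply the exact functor $\Hom(-,\cI^q)$ to Lemma \ref{MV} and pass to the limit, in which the terms $Q$ disappear. We find that $\cG^q$ satisfies the hypothesis of Lemma \ref{acyclic}. So $\cG^\bullet$ is a complex of acyclic sheaves on $X\times C$.

Given $\alpha\in F(O)$, choose $W\in\cW(O)$ and $\beta\in H_W(Y)$ representing $\partial_{Y\setminus O}\alpha$. By Lemma \ref{weil}, the rule
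\begin{equation}\label{rule}
(D,u)\longmapsto\langle D,\alpha\rangle-\pi_*(\{u\}\beta)
\end{equation}
defines a homomorphism $P(W)\to\cF_X$. In the limit over $W$ it is independent of $\beta$, additive in $\alpha$, and compatible with shrinking $O$. So we get a map of complexes $\cF_{X\times C}\to\cG^\bullet$. Since the schemes $X\times NS$ are cofinal in $\cW(X\times C)$, it induces
$$
H^i(X\times C,\cF)\longrightarrow H^i\big(\cG^\bullet(X\times C)\big)=\varinjlim_NH^i\big(\Hom(P(X\times NS),\cI^\bullet)\big).
$$

Let $\gamma\in H^i(X\times C,\cF)$, and let the cocycle $\varphi:P(X\times NS)\to\cI^i$ represent its image. For $D\in\Div(C)$ the pair $(D,1)$ is a global section of $P(X\times NS)$, and we define
$$
\langle D,\gamma\rangle=[\varphi(D,1)]\in H^i(X,\cF).
$$
This is well defined and bilinear. If $f\equiv1\bmod NS$, then $(\dv f,1)=0$ in $P(X\times NS)$. So $N$ is a modulus for $\gamma$.

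Finally let $c\in C(L)$, with the corresponding section $\iota:X\to X\times C$. For $W\in\cW(O)$ the pair $(c,1)$ is a section of $P(W)$ over $O_c$. Evaluating on it gives a map of complexes $\cG^\bullet\to\iota_*\cI^\bullet$. By \eqref{rule} and \ref{formal}(e), its composition with $\cF_{X\times C}\to\cG^\bullet$ equals
$$
\cF_{X\times C}\xrightarrow{\ c^*\ }\iota_*\cF_X\longrightarrow\iota_*\cI^\bullet .
$$
Hence $\langle c,-\rangle$ is the map on cohomology induced by $c^*$, and \ref{rec}(b) follows from \ref{formal}(e).
\end{proof}

\section{The nine functors}

\begin{proof}[Proof of Theorem \ref{main}]
The functors (1), (2) and (4) are graded pieces of (I), (II) and (III). The functor (3), and the functor (9) for invertible $n$, are pieces of (IV) for the cycle modules given by Quillen $K$-theory and by Galois cohomology \cite[1.11, 1.12, 2.5]{Ro}. The $E^1$-complexes in (8) are Kato's complexes, up to the signs of the differentials \cite{JSS}. So for these six functors $T\mapsto V(X\times_kT)$ has reciprocity by Proposition \ref{presheaf}. For (5)--(7) it has reciprocity by Theorem \ref{sheaf}.

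\emph{Suppose that $n$ is invertible in $k$.} By \ref{formal}(a), a purely inseparable extension of the ground field does not change $V[n]$ and $V/n$. This includes (5)--(7): such an extension is a homeomorphism on $X$, so the norm is a map of Zariski sheaves. In case (iii) we may therefore replace $k$ and $K$ by their perfect closures. The new $K$ is henselian, and the new $k$ is still dense and algebraically closed in it, as one sees by raising to powers of the characteristic. In all three cases Theorem \ref{rigid} now applies to $V[n]$ and $V/n$.

\emph{Suppose that the characteristic $p$ divides $n$.} Then we are in case (i), and by Theorem \ref{rigid}(A) tameness suffices. Proposition \ref{presheaf} gives it for (3) and (4), and for (2) with $X$ smooth. For smooth $X$, the Gersten resolutions of Quillen \cite[\S7.5]{Qu} and Bloch \cite[10.1]{Bl1} identify (5) and (6) with pieces of (IV), compatibly with field extensions. The cycle modules are $K_*$ and $CH^{r+*}(-,s+*)$ (for the latter see \cite{De}). So Proposition \ref{presheaf} applies again.

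There remains (9), which Kato also defines for $n=p^m$. The term at a point $x$ of dimension $a$ is then $H^{r-s}(k(x),W_m\Omega^{s+a}_{\log})$. For $r=s$ this is the Gersten complex of Milnor $K$-theory modulo $p^m$ \cite[2.1]{BK}, another instance of (IV). In all other cases the complex is zero. This is clear unless $r=s+1$, where Kato's definition requires $s\ge0$, and we may take $m=1$. For $s>0$ one has $\Omega^{s+a}_{k(x)}=0$. For $s=0$ the term is the cokernel of $1-\mathrm{C}$ on $\Omega^a_{k(x)}$, where $\mathrm C$ is the Cartier operator. The forms with bounded poles on a normal projective model are a finite-dimensional $\mathrm C$-stable space, and $1-\mathrm C$ is surjective on it because $k$ is algebraically closed. The same argument applies over $K$.
\end{proof}

\section{Singular varieties and the characteristic}

This section is not needed for Theorem \ref{main}. It shows that the proviso there cannot be dropped.

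\begin{prop}
Let $k\subsetneq K$ be algebraically closed fields of characteristic $p$, and let $p$ divide $n$. For each of (2), (5) and (6) there are indices and an affine variety $X$ such that $V(X)/n\to V(X_K)/n$ is not surjective.
\end{prop}

\begin{proof}
For $X=\Spec k[t^2,t^3]$ one has $H^1(X_K,\cK_1)=\Pic(X_K)=K$ and $K_0(X_K)=\mathbb Z\oplus K$. This settles (2) and (5).

For (6) let $X\subset\mathbb A^4$ be the threefold $xy=z(z+w^2)$, and put $X^\circ=X\setminus\{0\}$. The subscheme $\tilde X\subset X\times\mathbb P^1$ given by $xa=zb$ and $(z+w^2)a=yb$ is covered by two copies of $\mathbb A^3$. It is isomorphic to $X$ over $X^\circ$, its fibre over $0$ has codimension two, and it contains $E=\mathbb P^1\times\Spec k[w]/(w^2)$. Let $\mathcal L=\cO_{\mathbb P^1}(1)$. The class $\omega=dw\wedge c_1(\mathcal L)\in H^1(\tilde X,\Omega^2)$ is non-zero on $E$. By the codimension, it remains non-zero in $\Lambda=H^1(X^\circ,\Omega^2)$. The $\cO(X)$-module $\Lambda$ is supported at $0$, so $\omega$ is killed by a power of $w$.

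Take $V=H^0(-,\cCH^2(1))$. On smooth varieties the Gersten resolution gives $\cCH^2(1)=0$ and $CH^2(-,1)=H^1(-,\cK_2)$. Removing a point of codimension three does not change $CH^2(-,1)$. Hence $V(X_K)=\varinjlim H^1(U\setminus\{0\},\cK_2)$, where $U$ runs over the affine neighbourhoods of $0$ in $X_K$. So $\mathrm{dlog}$ gives a map $V(X_K)/n\to\Lambda\otimes_kK$, which takes $V(X)/n$ into $\Lambda$. For $\lambda\in K$ it sends $\{1+\lambda w\}\cdot[\mathcal L]$ to
$$
\pm\lambda(1+\lambda w)^{-1}\omega=\pm(\lambda\omega-\lambda^2w\omega+\cdots).
$$
The non-zero elements among the $w^j\omega$ are linearly independent over $k$. So this does not lie in $\Lambda$ if $\lambda\notin k$.
\end{proof}

\begin{thebibliography}{SGA4}
\small
\bibitem[BCKS]{BCKS} F. Binda, J. Cao, W. Kai, R. Sugiyama, Torsion and divisibility for reciprocity sheaves and 0-cycles with modulus, J. Algebra 469 (2017).
\bibitem[Bl1]{Bl1} S. Bloch, Algebraic cycles and higher $K$-theory, Adv. Math. 61 (1986).
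\bibitem[Bl2]{Bl2} S. Bloch, The moving lemma for higher Chow groups, J. Algebraic Geom. 3 (1994).
\bibitem[BK]{BK} S. Bloch, K. Kato, $p$-adic \'etale cohomology, Publ. Math. IH\'ES 63 (1986).
\bibitem[BG]{BG} K. Brown, S. Gersten, Algebraic $K$-theory as generalized sheaf cohomology, Lecture Notes in Math. 341 (1973).
\bibitem[De]{De} F. D\'eglise, Modules homotopiques, Amer. J. Math. 133 (2011).
\bibitem[DK\O]{DKO} A. Druzhinin, H. Kolderup, P. A. \O stv\ae r, The trivial fiber topology and framed motives over the integers, arXiv:2012.07365.
\bibitem[EGA3]{EGA3} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III$_1$, Publ. Math. IH\'ES 11 (1961).
\bibitem[GGM]{GGM} O. Gabber, P. Gille, L. Moret-Bailly, Fibr\'es principaux sur les corps valu\'es hens\'eliens, Algebr. Geom. 1 (2014).
\bibitem[Gi]{Gi} H. Gillet, Riemann--Roch theorems for higher algebraic $K$-theory, Adv. Math. 40 (1981).
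\bibitem[Ja]{Ja} U. Jannsen, Rigidity theorems for $\cK$- and $\cH$-cohomology and other functors, arXiv:1503.08742.
\bibitem[JSS]{JSS} U. Jannsen, S. Saito, K. Sato, \'Etale duality for constructible sheaves on arbitrary schemes, J. reine angew. Math. 688 (2014).
\bibitem[KSY]{KSY} B. Kahn, S. Saito, T. Yamazaki, Reciprocity sheaves, Compos. Math. 152 (2016).
\bibitem[Ka]{Ka} K. Kato, A Hasse principle for two dimensional global fields, J. reine angew. Math. 366 (1986).
\bibitem[Ke]{Ke} B. Keller, On the cyclic homology of exact categories, J. Pure Appl. Algebra 136 (1999).
\bibitem[Lec]{Lec} F. Lecomte, Rigidit\'e des groupes de Chow, Duke Math. J. 53 (1986).
\bibitem[Lev]{Lev} M. Levine, Techniques of localization in the theory of algebraic cycles, J. Algebraic Geom. 10 (2001).
\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, Lecture notes on motivic cohomology, Clay Math. Monographs 2 (2006).
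\bibitem[Qu]{Qu} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341 (1973).
\bibitem[R\O]{RO} A. Rosenschon, P. A. \O stv\ae r, Rigidity for pseudo pretheories, Invent. Math. 166 (2006).
\bibitem[Ro]{Ro} M. Rost, Chow groups with coefficients, Doc. Math. 1 (1996).
\bibitem[Se]{Se} J.-P. Serre, Groupes alg\'ebriques et corps de classes, Hermann, 1959.
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, Th\'eorie des topos et cohomologie \'etale des sch\'emas, Lecture Notes in Math. 269, 270, 305.
\bibitem[Su]{Su} A. Suslin, On the $K$-theory of algebraically closed fields, Invent. Math. 73 (1983).
\bibitem[TT]{TT} R. Thomason, T. Trobaugh, Higher algebraic $K$-theory of schemes and of derived categories, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\end{thebibliography}

\end{document}
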